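# Dynamical phase transitions in the occupation fraction statistics of Dyson Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time large deviations of the occupation fraction of an interval for $N$ non-crossing particles performing Dyson Brownian motion of index $\beta$. The case $\beta=2$ is known to have $N-1$ dynamical phase transitions of second order. We prove that both the existence and the order of the transitions depend on $\beta$. For $1\le\beta<1+1/\sqrt2$ there are none. For $\beta\ge3$ there are at least $N-1$, and for $\beta\ge4$ the first one is of first order. Above an absolute constant $\beta_0$ there are exactly $N-1$, all of first order. For particles on a half-line we determine the number of transitions and all their critical exponents for every $\beta>2$. The proofs map the problem to Calogero particles in a square well and do not use integrability.

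## I. Introduction

Rare fluctuations of time averages are described by large deviation functions, whose singularities are called dynamical phase transitions (DPTs) [1]. The fraction of time that a diffusing particle spends in a bounded region is among the simplest observables that display them. For one Brownian particle, Tsobgni Nyawo and Touchette found a first-order DPT caused by a drift [2]. Budway, Sasada and Shkolnikov recently proved this, with sharp asymptotics [3]. Kanazawa, Kawaguchi and Adachi found a first-order DPT without drift above four dimensions [4], which reflects the threshold laws for Schrödinger operators [5].

Mukherjee and Smith [6] considered $N$ Brownian particles conditioned not to cross. They mapped the problem to free fermions in a square well and found $N-1$ second-order DPTs, one for each new bound level. They asked what happens with other interactions. Related many-body results concern hydrodynamic limits [7] and transitions caused by a loss of ergodicity [8].

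Here we address this question for Dyson Brownian motion [9], the family of non-crossing diffusions that contains the model of [6] at $\beta=2$. For $\beta\ne2$ the fermions interact, and there are no single-particle levels to fill. We work instead with a correlation inequality [11] and a differential inequality for the outermost particle, in the spirit of [12]. The three classical indices turn out to behave differently. For every $N\ge2$, the first transition is absent at $\beta=1$, of second order at $\beta=2$ [6], and of first order at $\beta=4$.

Section II defines the model and Sec. III gives the quantum mapping. Section IV states and proves the results, and Sec. V lists what remains open. Technical steps are in the Appendices.

## II. Model

The positions $X=(X_1,\dots,X_N)$ start at a fixed point of a chamber $\Omega_N$ and obey
$$dX=\nabla\ln h(X)\,dt+dB, \tag{1}$$
where $B$ is a standard Brownian motion. We consider two geometries.

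* **Line:** $\Omega_N=\{x_1<\dots<x_N\}$ and $h=\prod_{i<j}(x_j-x_i)^{\beta/2}$, with $\beta\ge1$.
* **Half-line:** $\Omega_N=\{0<x_1<\dots<x_N\}$ and $h=\prod_ix_i^{\alpha+1/2}\prod_{i<j}(x_j^2-x_i^2)^{\beta/2}$, with $\alpha\ge1/2$ and $\beta>2$.

For $\beta=1,2,4$ the first process describes the eigenvalues of real symmetric, complex Hermitian and quaternionic Hermitian matrix Brownian motion. The second is its analogue for singular values.

Let $S(x)$ be the number of coordinates in $[-1,1]$. The occupation fraction is
$$\rho_T=\frac1T\int_0^TS(X(t))\,dt\in[0,N]. \tag{2}$$

We use two known facts. The process never reaches $\partial\Omega_N$ [13]. Its transition density with respect to $h(y)^2dy$ satisfies, for some constants $C$ and $d$ [14],
$$p_t(x,y)\le Ct^{-d/2}e^{-(|x|-|y|)^2/2t}. \tag{3}$$

## III. Donsker–Varadhan formalism

Put $g=\beta(\beta-2)/4$. Conjugation by $h$ turns minus the tilted generator for $n$ particles into the Calogero Hamiltonian [10] with a square well,
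$$H_n(k)=-\tfrac12\nabla^2+\sum_iv(x_i)+\sum_{i<j}w(x_i,x_j)-kS. \tag{4}$$
On the line $v=0$ and $w(x,y)=g/(y-x)^2$. On the half-line
$$v(x)=\frac{\alpha^2-1/4}{2x^2},\qquad w(x,y)=\frac g{(y-x)^2}+\frac g{(y+x)^2}.$$
We take the Friedrichs extension on $\Omega_n$, which is the correct one because the boundary is not reached. In particular $H_n(0)\ge0$. On the line at $\beta=2$, Eq. (4) is the operator of [6].

Define
$$\lambda_n(k)=-\inf\operatorname{spec}H_n(k),\qquad D_n=\lambda_n-\lambda_{n-1},\qquad \theta_n=\lambda_n/k,$$
with $\lambda_0=0$. Thus $D_n$ is the binding energy of the $n$th particle. By convexity, $\theta_n$ is nondecreasing in $k>0$.

**Proposition 1.**

(a) The scaled cumulant generating function $\lim_{T\to\infty}T^{-1}\ln\mathbb E\,e^{Tk\rho_T}$ equals $\lambda_N(k)$. The variable $\rho_T$ obeys a full large deviation principle with rate function $I(\rho)=\sup_k[k\rho-\lambda_N(k)]$.

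(b) One has $D_n\ge0$. If $D_n(k)>0$, then $-\lambda_n$ is a simple isolated eigenvalue with a positive normalized eigenfunction $\psi_n$, and $\lambda_n$ is analytic at $k$.

(c) For $k\ge0$,
$$nk-C_n\le\lambda_n(k)\le nk. \tag{5}$$
On the line with $g\ge1$ one may take $C_n=7gn^3$.

The proof is in Appendix A. By (5), $D_n>0$ for $k>C_n$.

We write $P_n$ and $\langle\cdot\rangle_n$ for probabilities and averages under $\psi_n^2$, and set $\rho_n=\langle S\rangle_n=\lambda_n'$. We often use the identity
$$\langle G\psi_n,(H_n+\lambda_n)G\psi_n\rangle=\tfrac12\langle|\nabla G|^2\rangle_n, \tag{6}$$
valid for Lipschitz $G$ with $G\psi_n\in L^2$.

A *transition* is a point $k_c>0$ at which $\lambda_N$ is not analytic. It is of *first order* if $\lambda_N'$ jumps there. In that case $I$ is linear, with slope $k_c$, on an interval whose length is the jump.

## IV. Results

**Theorem 1 (line).** Let $N\ge2$.

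(a) For $1\le\beta<1+1/\sqrt2$ there is no transition, and $I$ is analytic on $(0,N)$. For every $1\le\beta<2$, there is no transition above some value of $k$ that is independent of $N$.

(b) For $\beta>2$ there are at least $N-C(\beta)$ transitions. For $\beta\ge3$ there are at least $N-1$.

(c) For $\beta\ge4$ the first transition is of first order, with a jump of at least $1/16$.

(d) There is an absolute constant $\beta_0$ such that for $\beta\ge\beta_0$ there are exactly $N-1$ transitions. All are of first order, with jumps of at least $1/2$.

**Theorem 2 (half-line).** Let $\alpha\ge1/2$ and $\beta>2$. There are exactly $N$ transitions, at points $0<k_0<\dots<k_{N-1}$ that do not depend on $N$. At $k_M$ the number of bound particles rises from $M$ to $M+1$. Put
$$\nu_M=\sqrt{\alpha^2+M\beta(\beta-2)}.$$
Then $\lambda_M$ is analytic at $k_M$, and $\lambda_N=\lambda_M$ just below $k_M$. As $\delta=k-k_M\downarrow0$,
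$$\lambda_N-\lambda_M\asymp\begin{cases}\delta^{1/\nu_M},&\nu_M<1,\\ \delta/|\ln\delta|,&\nu_M=1,\\ \delta,&\nu_M>1.\end{cases} \tag{7}$$
The transition is of first order if and only if $\nu_M>1$.

Here $\asymp$ means that the ratio lies between two positive constants. The law (7) is that of a single Brownian particle [4, 5] in the effective dimension $2+2\nu_M$, which grows with the number of particles already bound.

### A. The line with $\beta<2$

Here $g<0$. We first show that
$$D_M(k)>0\ \text{ and }\ 2Mg<-\tfrac14\quad\Longrightarrow\quad D_{M+1}(k)>0. \tag{8}$$
The constant $1/4$ in Hardy's inequality is sharp. Hence there are $\epsilon\in(0,1)$ and a normalized $f\in C_c^\infty(1,\infty)$ with
$$\int\Big[\tfrac12f'^2+\frac{Mg\,f^2}{(1+\epsilon)^2y^2}\Big]dy=-c<0 .$$

Cut $\psi_M$ off smoothly to $|x|\le\epsilon R$ and normalize it. By (6) this costs $o(R^{-2})$, because the cutoff varies only where $\psi_M^2$ has vanishing mass. Multiply by $R^{-1/2}f(y/R)$, where $y=x_{M+1}$. On the support, $0<y-x_j\le(1+\epsilon)y$. The resulting energy is at most $-\lambda_M-cR^{-2}+o(R^{-2})$, which proves (8).

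If $\beta<1+1/\sqrt2$, then $2g<-1/4$. Since $D_1>0$ for all $k>0$, induction gives $D_N>0$, so $\lambda_N$ is analytic on $(0,\infty)$. For general $\beta<2$, start the induction at an $M$ with $2Mg<-1/4$ and take $k>\max_{n\le M}C_n$.

It remains to show that $I$ is analytic in the first case. Second-order perturbation theory gives $\lambda_N''>0$, since $S\psi_N$ is not proportional to $\psi_N$. Equation (5) gives $\lambda_N'(\infty)=N$.

To find $\lambda_N'(0+)$, let $F=\sum_if(x_i)$, where now $f'$ is odd and $f''=\mathbf 1_{[-1,1]}$. Since $f'$ is nondecreasing, the generator $L$ of (1) satisfies $LF\ge S/2$. Integrate this against $\chi^2h^2$, with $\chi\in C_c^\infty(\Omega_N)$, and use $|\nabla F|\le\sqrt N$. For the normalized state $h\chi$ this gives $\langle S\rangle^2\le8N\langle H_N(0)\rangle$, so $\lambda_N\le2Nk^2$.

Thus $\lambda_N'$ maps $(0,\infty)$ onto $(0,N)$ with an analytic inverse. This proves Theorem 1(a).

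### B. Two inequalities for $\beta>2$

The following lemmas hold in both geometries and are proved in Appendix B.

**Lemma 1.** For $M\ge1$,
$$H_{M+1}-w(x_1,x_{M+1})\ge-\lambda_{M+1}-(D_M-D_{M+1}). \tag{9}$$
In particular $D_{M+1}\le D_M$. If $D_{M+1}>0$, then
$$\sum_{j\le M}P_{M+1}(x_j>1)\le\sum_{j\le M}P_M(x_j>1). \tag{10}$$

Suppose that $D=D_{M+1}>0$. Write $y=x_{M+1}$, let $u(y)^2$ be its density under $P_{M+1}$, and put
$$\Delta=\rho_{M+1}-\rho_M=dD/dk .$$

**Lemma 2.** Let $b(y)\ge0$ be locally bounded. Suppose that, on functions supported in $x_M<y$,
$$H_M+\sum_{j\le M}w(x_j,y)+v(y)\ge-\lambda_{M+1}+b(y).$$
Then, in the sense of distributions,
$$\tfrac12u''\ge\big(b-k\mathbf 1_{[-1,1]}\big)u. \tag{11}$$
If $U>0$ solves $\frac12U''=bU$ on $(1,\infty)$ with $U(1)=1$, then $u\le u(1)U$ there.

The choice $b=D$ is always allowed. Hence $u$ is nonincreasing on $[1,\infty)$ and decays exponentially.

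### C. The line with $\beta>2$

The strategy is to show that a bound particle is unlikely to be outside the well, however weakly it is bound. Throughout, $M\ge1$, $D_{M+1}>0$ and $p=P_{M+1}(y>1)$.

*One-particle input.* For $k\le\pi^2/8$ the well has a single level. Since $w\ge0$, this gives $D_2=0$, and then $D_{M+1}=0$ by Lemma 1. So $k>\pi^2/8$.

With $a=\sqrt{2(k-\lambda_1)}\in(0,\pi/2)$, the textbook solution [2, 6] reads
$$\cos a=\frac a{\sqrt{2k}},\qquad\theta_1=\sin^2a,\qquad\frac1{\rho_1-\theta_1}=\frac1{\cos^2a}+\frac1{a\sin a\cos a}.$$
For $k\ge\pi^2/8$ one has $a>0.93$. Using also $a\sin a\cos a\le\pi/4$, we get
$$\theta_M\ge\theta_1\ge0.64,\qquad\rho_1-\theta_1<\tfrac14. \tag{12}$$

*The jump.* Reflection symmetry and (10) give
$$\Delta\ge1-2p. \tag{13}$$

*The density at the edge.* By scaling, a well of depth $k$ and half-width $r$ has ground-state energy $-k\theta_{M+1}(kr^2)$. Use $\psi_{M+1}$ as a trial state for $r>1$. Counting only the two outermost particles gives
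$$2\int_1^ru^2\le\theta_{M+1}(kr^2)-\theta_{M+1}(k).$$
Letting $r\downarrow1$, we find
$$u(1)^2\le\rho_{M+1}-\theta_{M+1}\le\rho_{M+1}-\theta_M. \tag{14}$$

*The occupancy.* If $j\ge1$ particles are in the well, their nearest-neighbour interaction is at least $g(j-1)^3/4$. By Jensen's inequality, every normalized state satisfies
$$\langle H_n(0)\rangle\ge\tfrac g4(\langle S\rangle-1)_+^3. \tag{15}$$
In the ground state the left side is at most $k\rho_n$. With $\xi=\sqrt{k/g}$ and absolute constants $C$, it follows that
$$\rho_n\le C(1+\xi),\qquad\text{and}\qquad\rho_n\le1+C\xi^{2/3}\ \text{ if }\xi\le44. \tag{16}$$

*The barrier.* Choose $0<s\le2$, $\ell\ge s$ and $0<\tilde g\le\min(g,k\ell^2)$. For $y=1+z$ with $z\ge0$, put $\gamma=\tilde g/[k(z+\ell)^2]\le1$. Each particle in $(1-s,1]$ has interaction at least $\gamma k$ with the particle at $y$. Therefore
$$H_M+\sum_jw(x_j,y)\ge(1-\gamma)H_M+\gamma\widetilde H_M,$$
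where $\widetilde H_M$ has the narrower well $[-1,1-s]$.

By translation and scaling, Lemma 2 applies for $y\ge1$ with $b=\tilde g\sigma/(z+\ell)^2$, where
$$\sigma=\theta_M(k)-\theta_M\big(k(1-s/2)^2\big),\qquad\theta_M(0):=0 .$$
We may take $U=(1+z/\ell)^{1/2-\mu}$ with $\mu=\sqrt{1/4+2\tilde g\sigma}$. If $\mu>1$, this gives
$$P_{M+1}(y>1+z)\le\frac{u(1)^2\,\ell}{2\mu-2}\Big(1+\frac z\ell\Big)^{2-2\mu}. \tag{17}$$

**Proof of Theorem 1(b).** Take $s=\ell=2$ and $\tilde g=\min(g,3/4)$. Choose $M_0$ and $k_*\ge\pi^2/8$ such that $\tilde g\,\theta_{M_0}(k_*)\ge0.48$, which is possible by (5). For $\beta\ge3$, Eq. (12) allows $M_0=1$ and $k_*=\pi^2/8$.

For $M\ge M_0$ and $k\ge k_*$ we have $\mu\ge1.1$. By (14), (16) and (17), all particles lie in some interval $[-R,R]$ with probability at least $1/2$. Here $R$ is independent of $M$ and locally bounded in $k$. Averaging (9) in $\psi_{M+1}$ gives
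$$D_{M+1}>0\quad\Longrightarrow\quad D_M\ge D_{M+1}+c, \tag{18}$$
with $c=g/(8R^2)$.

Since $D_M\le D_1\le k$, Eq. (18) gives an $M_1\ge M_0$ such that $D_{M_1+1}=0$ on $[k_*,k_*+1]$. For $\beta\ge3$ take instead $M_1=1$, and recall that $D_2=0$ for $k\le k_*$. For $M\ge M_1$ set
$$k_M=\inf\{k\ge k_*:D_{M+1}(k)>0\}<\infty .$$
In both cases $D_{M+1}$ vanishes on an interval to the left of $k_M$.

By continuity and (18), $D_M(k_M)\ge c$, and $D_{M+2}=0$ near $k_M$. So the points $k_M$ are distinct. For $M<N$ we have $\lambda_N=\lambda_M+D_{M+1}$ near $k_M$, with $\lambda_M$ analytic. The function $D_{M+1}$ vanishes on the left of $k_M$ but not identically on the right. Hence each $k_M$ with $M_1\le M<N$ is a transition. ∎

**Proof of Theorem 1(c).** Now $g\ge2$. Take $M=1$ and $s=\ell=\tilde g=2$. Then $\mu^2\ge2.81$, so $\mu>5/3$. Equations (12), (14) and (17) give $p\le\frac32(\Delta+\frac14)$. Inserting this in (13) gives $\Delta\ge1/16$ wherever $D_2>0$.

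It follows that $D_2\ge(k-k_1)/16$ for $k>k_1$, while $\lambda_N=\lambda_1$ for $k\le k_1$. ∎

**Proof of Theorem 1(d).** We show that $p\le1/4$ for all sufficiently large $g$, uniformly in $M$ and $k$. All constants in this proof are absolute.

*Case 1: $\xi\ge44$ and $M\le\xi/11$.* Lemma 1 and (5) give
$$D_{M+1}\ge\frac{\lambda_{2M}-\lambda_M}M\ge k-56gM^2\ge\frac k2 .$$
Lemma 2 with $b=k/2$, together with (14) and (16), yields $p\le u(1)^2/(2\sqrt k)\le C/\sqrt g$.

*Case 2: $\xi\ge44$ and $M>\xi/11$.* Take $s=\ell=1/\xi$ and $\tilde g=g$. Put $t=k(1-s/2)^2\ge k/4$ and $n=\lfloor\xi/11\rfloor\ge4$. By (5),
$$\theta_M(t)\ge\theta_n(k/4)\ge\tfrac34n,$$
so $\theta_M(t)-1\ge\xi/30$.

A minimizing sequence for $H_M(t)$ has $\langle S\rangle\ge\theta_M(t)-o(1)$. Using it as a trial sequence for $H_M(k)$ gives
$$\theta_M(k)\ge\theta_M(t)+\langle H_M(0)\rangle\Big(\frac1t-\frac1k\Big)-o(1).$$
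Since $1/t-1/k\ge s/k$, Eq. (15) gives $\sigma\ge1/(4\cdot30^3)$. Hence $\mu\ge c\sqrt g$, and (14), (16) and (17) yield $p\le C/\sqrt g$.

*Case 3: $\xi<44$.* Take $s=2$, $\ell=\max(2,1/\xi)$ and $\tilde g=g$. Then $\sigma\ge0.64$, so $2\mu-2\ge2\sqrt g$ for large $g$. Equations (12), (14), (16) and (17), with $k>\pi^2/8$, give
$$p\le\big(0.36+C\xi^{2/3}\big)\Big(\frac1{\sqrt g}+\frac1{2\sqrt k}\Big)\le0.17+Cg^{-1/3}.$$

Thus $p\le1/4$, and (13) gives $D_{M+1}'\ge1/2$ wherever $D_{M+1}>0$. Consequently $\{D_{M+1}>0\}=(k_M,\infty)$, and $\lambda_N'$ jumps by at least $1/2$ at each of $k_1<\dots<k_{N-1}$. Away from these points $\lambda_N$ coincides locally with some $\lambda_M$ for which $D_M>0$, so it is analytic. ∎

### D. The half-line

Let $D=D_{M+1}>0$, $\nu=\nu_M$ and $m=P_{M+1}(y\le1)$. Constants are locally uniform in $k$. Inequality (10) now gives directly
$$\Delta\ge m>0. \tag{19}$$
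Hence $\{D_{M+1}>0\}=(k_M,\infty)$ for some finite $k_M$. Comparison with a Dirichlet wall gives $k_0\ge\pi^2/8$.

By (11), $u''\ge-2ku$ and $u'(1-)\le0$. So $u(y)\ge u(1)\cos[\sqrt{2k}(1-y)]$ on an interval of fixed length to the left of $1$. Therefore
$$u(1)^2\le Cm. \tag{20}$$

*The thresholds are distinct.* Let $M\ge1$. Let $G(y)$ equal $1$ for $y\le R$ and decrease linearly to $0$ at $2R$, where $R\ge1$. Apply (9) to $G\psi_{M+1}$ and use (6). Since $w(x,y)\ge2g/y^2$ and $u$ is nonincreasing beyond $1$,
$$2gm\le\frac{u(1)^2}{2R}+(D_M-D_{M+1})\big[m+2Ru(1)^2\big].$$
By (20), a large fixed $R$ gives (18) with some $c>0$. Thus $k_{M-1}<k_M$. As in Sec. IV C, the transitions are exactly $k_0,\dots,k_{N-1}$, and $\lambda_N=\lambda_M+D_{M+1}$ near $k_M$.

*The exponents.* The same bound on $w$ allows $b=D+(\nu^2-\frac14)/(2y^2)$ in Lemma 2. In terms of the modified Bessel function $K_\nu$,
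$$u(y)\le u(1)U(y),\qquad U(y)=\sqrt y\,\frac{K_\nu(\sqrt{2D}\,y)}{K_\nu(\sqrt{2D})}\le y^{1/2-\nu}\qquad(y\ge1). \tag{21}$$
As $D\downarrow0$, the integral $\mathcal N(D)=\int_1^\infty U^2$ is of order $D^{\nu-1}$, $|\ln D|$ or $1$, according as $\nu<1$, $\nu=1$ or $\nu>1$.

Normalization and (20) give $1\le Cm\,\mathcal N$. By (19), $\Delta\ge c/\mathcal N$. For $\nu>1$ this shows that the transition is of first order, and the last line of (7) follows because $\Delta\le M+1$.

For $\nu\le1$, Appendix C proves the reverse bounds
$$\Delta\le Cm,\qquad m\le C/\mathcal N. \tag{22}$$
Hence $dD/dk\asymp1/\mathcal N(D)$, which tends to zero at the threshold. Integration gives the first two lines of (7). This proves Theorem 2. ∎

## V. Discussion

The second-order transitions of [6] sit at the point where the inverse-square interaction changes sign. For $\beta<2$, sufficiently many bound particles attract the next one strongly enough to bind it, so any transitions are confined to a bounded range of $k$. For $\beta>2$ the bound particles build a barrier. On the half-line this barrier makes all but finitely many transitions first order, for every $\beta>2$.

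Our description of the line is not complete. We have not counted the transitions for $1+1/\sqrt2\le\beta<2$. For $2<\beta<\beta_0$ we have only a lower bound on their number and, when $\beta\ge4$, the order of the first one. The constant $\beta_0$ given by our estimates is large. The missing ingredient is an analogue of (19) for a well with two edges.

We expect, but have not proved, that (7) holds on the line for all $\beta>2$, with $\nu_M^2=\frac14+\frac12M\beta(\beta-2)$. At $\beta=2$ this formula gives the exponent $2$ of [6].

## Appendix A: Proof of Proposition 1

(c) The upper bound follows from $H_n(0)\ge0$. The lower bound follows from any trial state supported in the well. On the line, use $n$ sine bumps of width $1/n$, separated by gaps $1/n$. Their kinetic and interaction energy is at most $(\pi^2/2+g\pi^2/6)n^3\le7gn^3$ when $g\ge1$.

(b) Adding a distant, widely spread particle shows that $\lambda_n\ge\lambda_{n-1}$.

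For the essential spectrum we follow the usual localization argument [15]. Choose a partition of unity $\sum J^2=1$ with $|\nabla J|\le C/R$ and one member supported in $|x|\le2R$. On the support of each other member, a specified group of outermost particles is at distance at least $cR$ from the origin and from the remaining particles.

Such a group has nonnegative energy, and its interaction with the rest is at least $-C/R^2$. Therefore
$$H_n+C'\mathbf 1_{|x|\le2R}\ge-\lambda_{n-1}-C/R^2 .$$
By (3), $\mathbf 1_{|x|\le2R}\,e^{-tH_n(0)}$ is Hilbert–Schmidt for every $t>0$, so the added term is relatively compact. Letting $R\to\infty$ shows that the essential spectrum lies in $[-\lambda_{n-1},\infty)$. Simplicity and positivity follow from the Perron–Frobenius theorem, and analyticity from perturbation theory.

(a) Split $\mathbb E\,e^{Tk\rho_T}$ according to whether $|X(T)|\le T^2$. By (3), the paths that violate this contribute a superexponentially small amount. Also $p_1(x,\cdot)\in L^2(h^2dy)$. The Feynman–Kac formula and the Cauchy–Schwarz inequality therefore bound the remaining contribution by a power of $T$ times $e^{T\lambda_N}$. Chebyshev's inequality gives the large deviation upper bound.

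The Gärtner–Ellis theorem does not directly give the lower bound on the linear parts of $I$. We therefore kill the process on leaving a smooth connected domain $O\Subset\Omega_N$ that contains the starting point. The killed process has scaled cumulant generating function $\lambda^O(k)$, which is minus a principal Dirichlet eigenvalue and is analytic in $k$. The Gärtner–Ellis theorem [16] gives the lower bound with its Legendre transform $I^O$.

As $O\uparrow\Omega_N$, the functions $\lambda^O$ increase to $\lambda_N$, locally uniformly by Dini's theorem. This identifies the scaled cumulant generating function. For large $O$ we also have $\lambda^O\ge\max(0,Nk)-C$. So for $0<\rho<N$ the supremum defining $I^O(\rho)$ is attained in a fixed compact set, and $I^O(\rho)\to I(\rho)$. Continuity of $I$ on $[0,N]$ takes care of the endpoints. ∎

## Appendix B: Proofs of the inequalities

*Proof of Lemma 1.* Let $\vee$ and $\wedge$ denote coordinatewise maximum and minimum. The four functions theorem [11] states that if nonnegative measurable functions on $\mathbb R^d$ satisfy
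$$f_1(x)f_2(x')\le f_3(x\vee x')f_4(x\wedge x'),$$
then $\int f_1\int f_2\le\int f_3\int f_4$.

For each Hamiltonian $H$ below, let $Z(H)=\langle\mathbf 1_R,e^{-TH}\mathbf 1_R\rangle$, where $\mathbf 1_R$ is the indicator of $\Omega_n\cap[-R,R]^n$. Then $T^{-1}\ln Z\to-\inf\operatorname{spec}H$ as $T\to\infty$ followed by $R\to\infty$. By the Trotter–Kato formula [17], $Z$ is a limit of integrals over discrete-time paths. The weights are products of Gaussian steps, chamber indicators and Boltzmann factors.

Take a path $(x_1,\dots,x_{M+1})$ for $H_{M+1}-w(x_1,x_{M+1})$ and a path $(x_2',\dots,x_M')$ for $H_{M-1}$. At each time form
$$(x_1,\,x_2\vee x_2',\dots,x_M\vee x_M'),\qquad(x_2\wedge x_2',\dots,x_M\wedge x_M',\,x_{M+1}).$$
Both configurations are ordered. Their total weight for $H_M$ is at least the original weight, for four reasons.

* The one-body terms are only permuted.
* Sorting two paths does not increase their sum of squared increments.
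* Interactions among the indices $2,\dots,M$ do not increase, because $\partial_x\partial_yw\le0$ on $x<y$.
* Interactions with $x_1$ or $x_{M+1}$ do not increase, because $w(x,y)$ increases in $x$ and decreases in $y$.

Apply the four functions theorem with the paths $x_1$ and $x_{M+1}$ fixed, and then integrate over these two paths. This gives
$$Z(H_{M+1}-w)\,Z(H_{M-1})\le Z(H_M)^2 .$$
Hence $H_{M+1}-w\ge-(2\lambda_M-\lambda_{M-1})$, which is (9).

For (10), let $V=\sum_{j\le M}\mathbf 1(x_j>1)$ and $t>0$. Take a path $x$ for $H_{M+1}-tV$ and a path $x'$ for $H_M$. Form the configurations $(x_j\vee x_j')_{j\le M}$ and $((x_j\wedge x_j')_{j\le M},x_{M+1})$. Since $V$ is nondecreasing, the same argument gives
$$Z(H_{M+1}-tV)\,Z(H_M)\le Z(H_M-tV)\,Z(H_{M+1}).$$
Take growth rates and differentiate at $t=0+$. This is legitimate because $D_M\ge D_{M+1}>0$, and it gives (10). ∎

*Proof of Lemma 2.* Write $\psi_y=\psi_{M+1}(\cdot,y)$, extended by zero to $x_M\ge y$. Then $u=\|\psi_y\|$ is positive and lies in $H^1$. Moreover $\langle\psi_y,\partial_y\psi_y\rangle=uu'$ and $\|\partial_y\psi_y\|\ge|u'|$.

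Test the eigenvalue equation with $\chi\psi_{M+1}/u$, where $\chi(y)\ge0$ is smooth and compactly supported. The hypothesis on $b$ gives
$$0\ge\tfrac12\int\chi'u'+\int\chi\,\big(b-k\mathbf 1_{[-1,1]}\big)u,$$
which is (11). The comparison with $U$ follows from the maximum principle, since $b\ge0$ and $u\to0$ at infinity. ∎

## Appendix C: Behavior near a continuous transition

We prove (22) for $k$ slightly above $k_M$. For $M=0$, the eigenfunction is a multiple of $\sqrt y\,J_\alpha(\sqrt{2(k-D)}\,y)$ inside the well and equals $u(1)U$ outside. So $\Delta=m\asymp1/\mathcal N$.

Now let $M\ge1$, so that $1/2<\nu\le1$. Write $\psi=\psi_{M+1}$ and $\phi=\psi_M$. By (18), $D_M\ge c$ near $k_M$. Hence $H_M$ has a uniform spectral gap, and $\phi$ has a uniform exponential tail by Lemma 2.

### 1. The bound $\Delta\le Cm$

Since $\nu>1/2$, Eqs. (20) and (21) give $\int_1^\infty u^2/y\le Cm$. Apply (6) with $G=\max(1,\sqrt y)$ and drop nonnegative potential terms:
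$$\int G^2\langle\psi_y,(H_M+\lambda_M)\psi_y\rangle\,dy+\tfrac12\|\partial_y(G\psi)\|^2\le km+Cm. \tag{C1}$$
Let $Q$ be the projection orthogonal to $\phi$. The spectral gap gives $\int G^2\|Q\psi_y\|^2dy\le Cm$.

The operator $S-\rho_M$ on $M$ particles has norm at most $M$ and mean zero in $\phi$. Therefore
$$\Delta=m+\int\langle\psi_y,(S-\rho_M)\psi_y\rangle\,dy\le m+2M\int u\,\|Q\psi_y\|\,dy .$$
Since $\int u^2/G^2\le Cm$, the Cauchy–Schwarz inequality gives $\Delta\le Cm$.

### 2. The bound $m\le C/\mathcal N$

By (C1), $\psi/\sqrt m$ is bounded in $H^1$ on $\{y<1\}$, where it has unit $L^2$ norm. By the Sobolev inequality, half of its mass lies in a fixed compact subset of $\Omega_{M+1}$. Harnack's inequality then gives
$$\psi\ge c_\Lambda\sqrt m\quad\text{on every compact }\Lambda\subset\Omega_{M+1}. \tag{C2}$$

Let $\eta$ be the stationary $M$-particle diffusion with drift $\nabla\ln\phi$. Let $Y$ be an independent diffusion with drift $U'/U\le0$, started at $y>R$. Here $R$ is a large constant, and $\tau$ denotes the time at which $Y$ hits $R$.

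Put $F=\psi/(\phi U)$ and $W(x,y)=\sum_jw(x_j,y)-2Mg/y^2$. The eigenvalue equation says that the generator of $(\eta,Y)$ maps $F$ to $WF$. Since $F\ge0$, Itô's formula and Fatou's lemma give
$$\int\phi^2F(x,y)\,dx\ge\mathbb E\Big[e^{-\int_0^\tau W\,dt}F(\eta(\tau),R);\ \eta_M<Y\text{ on }[0,\tau]\Big]. \tag{C3}$$

For each $r=2^iR<y$ with $i\ge0$, consider the period from the first time $Y\le2r$ to the first time $Y=r$. These periods cover $[0,\tau]$. Call a period *good* if it lasts at most $r^3$ and $\eta_M\le r^{1/4}$ throughout.

By comparison with Brownian motion, a period lasts longer than $r^3$ with probability at most $r^{-1/2}$. For a stationary symmetric diffusion, the Lyons–Zheng decomposition [18] and Doob's inequality give
$$\mathbb E\sup_{t\le T}f(\eta(t))^2\le C\big\langle f^2+T|\nabla f|^2\big\rangle_M .$$
Take $f=e^{cx_M/2}$ with $c$ small. By independence, a period fails to be good with probability at most $r^{-1/2}+Cr^3e^{-cr^{1/4}}$. For large $R$, all periods are good with probability at least $3/4$.

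For $x_M\le y/2$ we have $0\le W\le Cx_M^2/y^4$. So a good period contains no collision and contributes at most $Cr^{-1/2}$ to $\int W\,dt$. For large $R$ these contributions sum to at most $1$.

Finally, $\eta(\tau)$ has density $\phi^2$. With probability at least $3/4$ it lies in a fixed compact subset of $\Omega_M\cap\{x_M<R\}$, on which $F(\cdot,R)\ge c\sqrt m$ by (C2). Equation (C3) now yields
$$u(y)\ge\langle\phi,\psi_y\rangle=U(y)\int\phi^2F\,dx\ge c\sqrt m\,U(y)\qquad(y>R).$$
Squaring and integrating gives $1\ge cm(\mathcal N-R)$. Since $\mathcal N\to\infty$ as $D\downarrow0$, this proves (22). ∎
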